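# Conservative and Monotone Explicit Multirate Schemes of Arbitrary Order for Conservation Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $p$, an explicit multirate scheme is constructed that conserves mass and preserves maximum principles, invariant domains and the total variation bound. Its truncation error is of order $p$ in the maximum norm, also at the interfaces. Each cell face has its own time grid, and the CFL condition for monotonicity is local and independent of the step-size ratios. Convergence with order $p$ in time is proved for monotone spatial discretizations and, under additional stability conditions, for smooth high-order ones.

## 1. Introduction

A finite volume discretization of a conservation law $u_t+\nabla\cdot f(u)=0$ on cells $\Omega_1,\dots,\Omega_m$ gives a system of ODEs
$$
U'(t)=F(U(t)),\qquad U(0)=u_0,\qquad F=F_1+\dots+F_r. \tag{1.1}
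$$
We are mainly concerned with the *flux-based* decomposition that has one term for each face $\Gamma_k$. For the two cells adjacent to this face,
$$
F_{k,i}(v)=-\omega_{ik}\,g(v^-_{ik},v^+_{ik},n_{ik}),\qquad \omega_{ik}=|\Gamma_k|/|\Omega_i|, \tag{1.2}
$$
and all other components of $F_k$ vanish. Here $g$ is a conservative numerical flux, $n_{ik}$ is the outer normal, and $v^-_{ik}$, $v^+_{ik}$ are the reconstructed inner and outer states. Boundary conditions are periodic in the examples.

When cell sizes or wave speeds vary strongly, each $F_k$ should be evaluated only as often as its local CFL condition demands. Such a multirate scheme should retain three properties of a good single-rate scheme: conservation, monotonicity, and high order in every cell.

Hundsdorfer, Ketcheson and Savostianov [8] showed how these requirements conflict for the known second-order partitioned Runge-Kutta schemes; see also [9]. With cell-based decompositions, the schemes they tested either were of first order at the interfaces or moved shocks at a wrong speed. Flux-based decompositions restored conservation, but the order in the maximum norm dropped to one or zero. Moreover, the terms (1.2) violate the forward Euler assumption on which the usual monotonicity theory rests. High-order alternatives and their monotonicity were left as a research problem.

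At first order in time the requirements can be met, as shown by Osher and Sanders [16]. For slope limiters see [5], for asynchronous updates [1], and for general meshes with arbitrary jumps in the step-size the recent first-order analysis [20]. The conservative schemes of Constantinescu and Sandu [3, 17] have classical order two. The one in [3] satisfies a maximum principle, but it is the scheme found in [8] to be of first order in the maximum norm. Hoang, Ju, Leng and Wang [7] gave conservative schemes up to order four that are total variation bounded, with shocks kept away from the interface. Throwe and Teukolsky [21] obtained conservative Adams schemes of any order with arbitrary local steps, without a monotonicity theory. We know of no multirate scheme for which conservation, a maximum principle and high order at the interfaces have been proved together.

In this paper it is shown that the three properties are compatible at every order. For each $p\ge1$ we give an explicit scheme in which the faces have unrelated time grids and the coefficients depend on these grids only. It has the following properties.

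1. Mass is conserved at all times.
2. Under a local CFL condition with constant proportional to $1/(p+1)$, it preserves the maximum principle for scalar laws and positivity of density and pressure for the Euler equations. This holds on any polyhedral mesh, with limited reconstructions of any order (Theorem 3.2).
3. In one dimension, with TVD reconstructions, the total variation never exceeds its initial value and all limits are weak solutions. For monotone schemes the limit is the entropy solution (Theorems 3.7 and 3.8).
4. For smooth solutions the temporal truncation error is $\mathcal O(\Delta t^p)$ in every cell, uniformly in the mesh and the step-size ratios (Lemma 4.1). Global bounds in the maximum norm are given in Theorems 4.2 and 4.3.

Explicit Runge-Kutta methods with a positive monotonicity threshold have order at most four [12], so we use a multistep formula. Single-rate monotone multistep methods were studied in [14], and they exist for all orders [15]. As in [17, 21], our formula is of Adams type. We also use the observation of [10, 18] that negative coefficients need not destroy monotonicity with respect to the initial value. The new ingredients are extrapolation from quadratically spaced past values, and a positivity lemma for one cell that is fed by several unrelated time grids.

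The scheme is defined in Section 2. Monotonicity and shocks are treated in Section 3, and the errors for smooth solutions in Section 4. Section 5 contains conclusions and limitations.

## 2. Multirate Adams schemes with square lags

### 2.1 Definition

Fix $p\ge1$ and put
$$
N_j=4j^2,\qquad \gamma=\frac1{8(p+1)},\qquad \sigma=\frac{\gamma}{p+1},\qquad c_p=\frac\gamma2=\frac1{16(p+1)} .
$$
Each term $F_k$ has a grid $0=t_{k,0}<t_{k,1}<\dots\to\infty$, with steps $I_{k,n}=(t_{k,n},t_{k,n+1}]$ of length $\tau_{k,n}\le\Delta t_k$. The length of the step containing $t$ is written $\tau_k(t)$. Step $n$ is called *regular* if $n\ge N_p$ and
$$
e^{-\sigma}\le \tau_{k,l+1}/\tau_{k,l}\le e^{\sigma}\qquad\text{for } n-N_p\le l<n .
$$
On a regular step, let $P_k\varphi$ be the polynomial of degree at most $p$ that interpolates $\varphi$ at $t_{k,n-N_j}$, $j=0,\dots,p$. On any other step, let $P_k\varphi=\varphi(t_{k,n})$. The scheme is
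$$
u(t)=u_0+\sum_{k=1}^r\int_0^t P_k[F_k(u)](s)\,ds. \tag{2.1}
$$

This is explicit. At time $t_{k,n}$ the cells in the stencil of $F_k$ are updated by integrating known polynomials, and then $F_k$ is evaluated once. For (1.2), both cells adjacent to a face use the same flux polynomial, so $\sum_i|\Omega_i|u_i(t)$ is constant.

With a single uniform grid, the cases $p=1$ and $p=2$ read
$$
u_{n+1}=u_n+\Delta t\Big(\tfrac98F(u_n)-\tfrac18F(u_{n-4})\Big),
$$
$$
u_{n+1}=u_n+\Delta t\Big(\tfrac{223}{192}F(u_n)-\tfrac{25}{144}F(u_{n-4})+\tfrac7{576}F(u_{n-16})\Big).
$$

In Section 3 the grids are restricted only by a CFL condition. For the error bounds, the irregular steps must be short. There we take a small $\tau_0\le\min_k\Delta t_k$ and
$$
\tau_{k,n}=\min\big(\Delta t_k,\ \tau_0\,e^{\sigma\max(0,\,n-N_p)}\big). \tag{2.2}
$$
Then all steps with $n\ge N_p$ are regular, and no separate starting procedure is needed. Up to time $T$, the term $F_k$ is evaluated at most
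$$
T/\Delta t_k+N_p+\sigma^{-1}\log(\Delta t_k/\tau_0)+2
$$
times.

### 2.2 Bounds for the weights

Write $P_k\varphi(t)=\sum_n b_{k,n}(t)\varphi(t_{k,n})$, where $b_{k,n}(t)=0$ for $t\le t_{k,n}$. In the next lemma the index $k$ is dropped, and $b^\pm=\max(\pm b,0)$.

**Lemma 2.1.** *For any time grid:*

(a) $\sum_n b_n(t)=1$, $\ \sum_n|b_n(t)|\le4$, *and* $\ \sum_n|b_n(t)|(t-t_n)\le4(p+1)\tau(t)$.

(b) $1\le b_n\le2$ *on* $I_n$, *and*
$$
\sum_{l\ge n}e^{\gamma(l-n)}\int_{I_l}b_n^+\le1.45\,\tau_n,\qquad \sum_{l\ge n}e^{\gamma(l-n)}\int_{I_l}b_n^-\le0.45\,\tau_n .
$$

(c) $\displaystyle\sum_{n'\le n}\ \sum_{l\ge n}e^{\gamma(l-n+1)}\int_{I_l}|b_{n'}|\le2(p+1)\tau_n$.

**Proof.** Consider a regular step $I_n$. Put $s=t-t_n=\xi\tau_n$, $x_j=t_n-t_{n-N_j}$, and $\ell_j=b_{n-N_j}$ on $I_n$. Lagrange's formula gives
$$
\ell_0=\prod_{i=1}^p\Big(1+\frac s{x_i}\Big),\qquad \ell_j=(-1)^j\frac{s\,\ell_0\,Q_j}{s+x_j},\qquad Q_j=\prod_{1\le i\le p,\ i\ne j}\frac{x_i}{|x_i-x_j|}\quad(j\ge1).
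$$
By regularity, $x_j\ge N_je^{-\sigma N_j}\tau_n$. Since $\sigma N_j\le\frac12$, we have $\sum_je^{\sigma N_j}/N_j\le\pi^2/24+2\sigma p<\frac12$. Hence $1\le\ell_0\le e^{\xi/2}$ and $\int_{I_n}\ell_0\le1.3\,\tau_n$.

To bound $Q_j$, let $w(x)=\tau_{n-\lceil x\rceil}$. Then
$$
\frac{x_i}{N_i}=\int_0^1w(yN_i)\,dy,\qquad \frac{x_i-x_j}{N_i-N_j}=\int_0^1w\big(yN_i+(1-y)N_j\big)\,dy .
$$
The arguments of $w$ differ by at most $N_j$, so the first integral is at most $e^{\sigma N_j}$ times the second. Furthermore,
$$
\prod_{1\le i\le p,\ i\ne j}\frac{i^2}{|i^2-j^2|}=\frac{2(p!)^2}{(p-j)!\,(p+j)!}=2\prod_{i=1}^j\frac{1-y_i}{1+y_i},\qquad y_i=\frac{2i-1}{2p+1}.
$$
Because $(1-y)/(1+y)\le e^{-2y}$, this is at most $2e^{-2j^2/(2p+1)}\le2e^{-2\gamma N_j}$. With $(p+1)\sigma=\gamma$ we obtain
$$
Q_j\le2e^{-(\gamma+2\sigma)N_j},\qquad |\ell_j|\le\frac{\xi e^{\xi/2}}{2j^2}\,e^{-(\gamma+\sigma)N_j}.
$$
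Since $\frac12\int_0^1\xi e^{\xi/2}d\xi=2-\sqrt e<0.36$, regularity now gives
$$
\int_{I_n}|\ell_j|\le\frac{0.36}{j^2}\,e^{-\gamma N_j}\min_{n-N_j\le l\le n}\tau_l\qquad(j\ge1). \tag{2.3}
$$
On an irregular step we have $\ell_0=1$ and $\ell_j=0$ for $j\ge1$, so the bounds on the $\ell_j$ remain true.

For (a), note that $P$ reproduces constants, that $\sum_j|\ell_j|\le\sqrt e\,(1+\pi^2/12)$, and that $|\ell_j|(s+x_j)\le2\sqrt e\,\tau_n$.

For (b), note that $b_n$ is supported on the steps $I_{n+N_j}$, where it has sign $(-1)^j$. The sums of $j^{-2}$ over even and odd $j\geq 1$ are $\pi^2/24$ and $\pi^2/8$. So (2.3) gives the constants $1.3+0.36\,\pi^2/24<1.45$ and $0.36\,\pi^2/8<0.45$.

In (c), for each $j\ge1$ there are at most $N_j+1\le5j^2$ pairs with $l=n'+N_j$ and $n'\le n\le l$. By (2.3), each contributes at most $0.36\,e^\gamma j^{-2}\tau_n$. The total is at most $e^\gamma(1.3+1.8p)\tau_n$, and $e^\gamma<1.07$. $\square$

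## 3. Monotonicity

### 3.1 A positivity lemma

Consider a finite family of time grids, in which a grid may occur more than once. A pair $\nu=(k,n)$ is called a *sample*, and we write $t_\nu,\tau_\nu,I_\nu,b_\nu$. Let a rate $\lambda_\nu\ge0$ be given for each sample, and a continuous function $a_k$ for each grid. Put $a_\nu=a_k$ for $\nu=(k,n)$. By the *CFL condition* for this family we mean
$$
\sum_{\nu:\ t_\mu\le t_\nu<t_\mu+\tau_\mu}\lambda_\nu\tau_\nu\le c_p\ \ \text{for all samples }\mu,\qquad \sum_k|a_k(t)|\,\tau_k(t)\le c_p\ \ \text{for all }t. \tag{3.1}
$$
It bounds the Courant number accumulated during any one step. If $\lambda_{(k,n)}\le\lambda_k$ and $|a_k|\le\lambda_k$, then (3.1) holds as soon as all steps are at most $c_p/(2\sum_k\lambda_k)$.

**Lemma 3.1.** *Let the family be divided into groups $G$, and let (3.1) hold for the samples before $T$ and for $t\le T$. Suppose $y'=\sum_GX_G$ on $[0,T]$, with bounded functions satisfying*
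$$
X_G(t)=\sum_{\nu\in G}b_\nu(t)\Big(\phi_\nu-\int_{t_\nu}^ta_\nu(s)X_G(s)\,ds\Big)+\psi_G(t),\qquad\psi_G\ge0. \tag{3.2}
$$
*If $\phi_\nu\ge-\lambda_\nu y(t_\nu)$ whenever $t_\nu<T$, then $y(T)\ge z_0\,y(0)$ for some $z_0>0$.*

**Proof.** Only samples with $t_\nu<T$ are considered. We will solve the adjoint equations
$$
z(t)=1-\sum_{t_\nu\ge t}\lambda_\nu r_\nu,\qquad r_\nu=\int_0^TZ_G\,b_\nu\quad(\nu\in G), \tag{3.3}
$$
$$
Z_G(s)=z(s)-\sum_{\nu\in G,\ t_\nu<s}a_\nu(s)\int_s^TZ_G\,b_\nu \tag{3.4}
$$
backward in time, in such a way that

- (i) $z$ is positive and nondecreasing, and $z(t')\le e^\gamma z(t)$ if $t<t'$ lie in the closure of one step;
- (ii) $|Z_G-z|\le z/5$ for all $G$.

Let $0=s_0<\dots<s_R$ be the distinct sample times, and let $s_{R+1}=T$. On $(s_R,T]$ we have $z=1$. The following two steps are applied for $q=R,\dots,0$. Both use a consequence of (i): $z(t)\le e^{\gamma(l-n+1)}z(s)$ if $s\le t$, $s\in I_{k,n}$ and $t\in I_{k,l}$.

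*Extension of $Z_G$.* Suppose (i) holds on $(s_q,T]$ and (ii) on $(s_{q+1},T]$. For $s\in(s_q,s_{q+1}]$, Lemma 2.1(c) and (3.1) give
$$
\sum_{t_\nu<s}|a_\nu(s)|\int_s^Tz\,|b_\nu|\le2(p+1)c_p\,z(s)=\tfrac18z(s).
$$
On this interval $z$ is constant. The right-hand side of (3.4) is therefore a contraction in the supremum norm on this interval. It preserves (ii), since $\frac65\cdot\frac18<\frac15$. Its fixed point extends $Z_G$.

*Extension of $z$.* Suppose (i) and (ii) hold on $(s_q,T]$. For $t_\nu\ge s_q$, Lemma 2.1(b) gives
$$
r_\nu\le1.2\,e^\gamma\cdot1.45\,\tau_\nu z(t_\nu+)\le1.9\,\tau_\nu z(t_\nu+).
$$
Also $r_\nu\ge0$. This is clear if $T\in I_\nu$, and otherwise
$$
r_\nu\ge(0.8-1.2\,e^\gamma\cdot0.45)\,\tau_\nu z(t_\nu+)>0 .
$$
Now (3.3) defines a nondecreasing extension of $z$ to $(s_{q-1},s_q]$, or to the point $0$ if $q=0$. Let $t$ be one of these new points, and let $t'\in(s_q,T]$ lie in the closure of the same step as $t$. By (3.1),
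$$
z(t')-z(t)=\sum_{t\le t_\nu<t'}\lambda_\nu r_\nu\le1.9\,c_p\,z(t')=0.95\,\gamma\,z(t').
$$
As $\gamma\le\frac1{16}$, we have $1-0.95\gamma\ge e^{-\gamma}$. The choice $t=s_q$ shows that the new value of $z$ is positive. So (i) persists, and the construction ends with $z(0)>0$.

Finally, multiply (3.2) by $Z_G$, integrate, and change the order of integration. By (3.4),
$$
\int_0^TzX_G=\sum_{\nu\in G}r_\nu\phi_\nu+\int_0^TZ_G\psi_G .
$$
By (3.3), $\int_0^Tzy'=y(T)-z(0)y(0)-\sum_\nu\lambda_\nu r_\nu y(t_\nu)$. Together these give
$$
y(T)=z(0)y(0)+\sum_\nu r_\nu\big(\phi_\nu+\lambda_\nu y(t_\nu)\big)+\sum_G\int_0^TZ_G\psi_G\ \ge\ z(0)y(0).\qquad\square
$$

### 3.2 Maximum principles and invariant domains

As in [22], we describe a convex set $\mathcal G$ of states by a family of affine functions $\chi$, each required to be nonnegative or to be positive. The linear part of $\chi$ is denoted by $\chi'$. We say that $F_k$ *acts on* cell $i$ if $F_{k,i}\not\equiv0$. For a fixed cell, sums over $k$ and $\nu$ refer to these terms only.

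Assume that for each $\chi$ and $i$ there are functions $\kappa_{ik}\in C^1(\mathbb R)$ and $\lambda_{ik}\ge0$ such that
$$
\chi'F_{k,i}(v)\ge\kappa_{ik}(\chi(v_i))-\lambda_{ik}(v)\,\chi(v_i)\quad(v\in\mathcal G^m),\qquad\sum_k\kappa_{ik}=0. \tag{3.5}
$$
Summation over $k$ shows that a forward Euler step for $F$ keeps $v_i$ in $\mathcal G$ if $\Delta t\sum_k\lambda_{ik}<1$. No such property is required of an individual $F_k$.

**Theorem 3.2.** *Assume (3.5) and $u_0\in\mathcal G^m$. For each $i$ and $\chi$, let the grids of the terms acting on cell $i$ satisfy (3.1) with $\lambda_\nu=\lambda_{ik}(u(t_\nu))$ and $a_k=\kappa_{ik}'(\chi(u_i))$. Then $u(t)\in\mathcal G^m$ for all $t\ge0$.*

**Proof.** Suppose $u(t_\nu)\in\mathcal G^m$ at all sample times before $T$. Put $y=\chi(u_i)$ and $\phi_\nu=\chi'F_{k,i}(u(t_\nu))-\kappa_{ik}(y(t_\nu))$. Since $\sum_nb_{k,n}=1$ and $\sum_k\kappa_{ik}=0$,
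$$
y'(t)=\sum_\nu b_\nu(t)\Big(\phi_\nu+\kappa_{ik}(y(t_\nu))-\kappa_{ik}(y(t))\Big).
$$
This is (3.2) with one group, $X_G=y'$ and $\psi_G=0$. By (3.5), Lemma 3.1 applies and gives $u(T)\in\mathcal G^m$. Induction over the sample times completes the proof. $\square$

In the two examples below, the reconstruction in (1.2) is assumed to satisfy, for $v\in\mathcal G^m$,
$$
v^\pm_{ik}\in\mathcal G,\qquad v_i=\theta v^-_{ik}+(1-\theta)v^*_{ik}\ \text{ with }v^*_{ik}\in\overline{\mathcal G}, \tag{3.6}
$$
for a fixed $\theta\in(0,1]$. The limiter of Zhang and Shu [23] provides this for reconstructions of any order. It implies $\chi(v^-_{ik})\le\chi(v_i)/\theta$. Face quadratures with positive weights are covered by averaging.

**Example 3.3 (scalar laws).** Let $\mathcal G=[\underline u,\overline u]$, and let $f\in C^1$ be continued linearly outside $\mathcal G$. Let $g$ be consistent, nondecreasing in its first argument and nonincreasing in its second. Let $\alpha$ be its Lipschitz constant in each argument on the range of $v_i,v^\pm_{ik}$. Then
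$$
f(v_i)\cdot n_{ik}-g(v^-_{ik},v^+_{ik},n_{ik})=A\,(v_i-v^-_{ik})+B\,(v^+_{ik}-v_i),\qquad0\le A,B\le\alpha. \tag{3.7}
$$
For $\chi(w)=w-\underline u$, the right-hand side is at least $-\alpha\chi(v_i)/\theta$. Since $\sum_k\omega_{ik}n_{ik}=0$, condition (3.5) holds with
$$
\lambda_{ik}=\alpha\omega_{ik}/\theta,\qquad\kappa_{ik}(y)=-\omega_{ik}f(\underline u+y)\cdot n_{ik}.
$$
The upper bound is symmetric. Only local cell sizes and local wave speeds enter the CFL condition. $\Diamond$

**Example 3.4 (Euler equations).** For an ideal gas with density $\rho$, momentum $\mathbf m$ and energy $E$, the states with positive density and pressure are described by the linear inequalities $\rho>0$ and $E-\xi\cdot\mathbf m+\frac12|\xi|^2\rho>0$ for all vectors $\xi$. If $w\in\mathcal G$ and $\alpha$ is at least the normal speed plus the sound speed of $w$, then $w\pm f(w)\cdot n/\alpha\in\mathcal G$; see [23]. For the local Lax-Friedrichs flux it follows that
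$$
\chi(g)=\tfrac\alpha2\,\chi\big(v^-+f(v^-)\cdot n/\alpha\big)-\tfrac\alpha2\,\chi\big(v^+-f(v^+)\cdot n/\alpha\big)\le\alpha\,\chi(v^-).
$$
So (3.5) holds with $\kappa_{ik}=0$ and $\lambda_{ik}=\alpha\omega_{ik}/\theta$. $\Diamond$

A scalar discretization is called *monotone* if there are constants $\lambda_{ik}\geq 0$ with
$$
F_{k,i}(w)-F_{k,i}(v)\ge-\lambda_{ik}(w_i-v_i)\qquad\text{for }v\le w. \tag{3.8}
$$
This holds in Example 3.3 with piecewise constant reconstruction. For constant rates we use the CFL condition in the form
$$
\Delta t_k\,\Lambda_i\le\tfrac12c_p\quad\text{whenever $F_k$ acts on cell $i$},\qquad\Lambda_i=\sum_k\lambda_{ik}. \tag{3.9}
$$

**Corollary 3.5.** *Assume (3.8) and (3.9). If Lipschitz functions $v,w$ satisfy $v(0)\le w(0)$ and*
$$
v'-\sum_kP_k[F_k(v)]\le w'-\sum_kP_k[F_k(w)],
$$
*then $v\le w$ for all $t$. For the decomposition (1.2) on given grids, the map $u_0\mapsto u(t)$ is nonexpansive in $L_1$.*

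**Proof.** Use induction over the sample times and Lemma 3.1, with $y=w_i-v_i$, $a_k=0$ and $\phi_\nu=F_{k,i}(w(t_\nu))-F_{k,i}(v(t_\nu))$. The last claim follows from the Crandall-Tartar lemma (see [4]): a conservative, order-preserving map is nonexpansive in $L_1$. $\square$

**Remark 3.6.** The decay $c_p\sim1/p$ cannot be avoided by another explicit Adams-type formula that is exact for integrands of degree $p$, even on a single uniform grid. This follows from a standard moment argument. Apply the formula to one upwind cell, $y'=\lambda(a(t)-y)$, with zero history, and put $x=\lambda\Delta t$. Then $y_n=\sum_{l\ge1}r_la_{n-l}$. The maximum principle requires $r_l\ge0$ and $\sum r_l\le1$, so the rational function $\sum r_l\zeta^l$ has no poles in $|\zeta|\le1$. The order conditions give $\sum r_le^{-ls}=x/(x+s)+\mathcal O(s^{p+2})$. Hence
$$
\sum_l r_lQ(xl)=\int_0^\infty Q(s)e^{-s}ds\qquad\text{if }\deg Q\le p+1 .
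$$
Take $Q(s)=(s-x)L^{(2)}_{n-1}(s)^2$, with the Laguerre polynomial $L^{(2)}_{n-1}$ and $n=\lfloor p/2\rfloor+1$. The sum is nonnegative and the integral equals $\frac16n(n+1)\big(3-(2n+1)x\big)$. Therefore $x\le3/(p+2)$. $\Diamond$

### 3.3 Total variation

Consider a scalar law in one dimension, with arbitrary cell widths $\Delta x_i$ and $g$ as in Example 3.3. Put $w_{i+1/2}=v_{i+1}-v_i$ and $\mathrm{TV}(v)=\sum_i|w_{i+1/2}|$. Let $v_i^L,v_i^R$ be the reconstructed values at the two ends of cell $i$. We impose the usual limiter condition:
$$
v_i^R-v_i\ \text{ and }\ v_i-v_i^L\ \text{ lie between $0$ and $w_{i-1/2}$, and between $0$ and $w_{i+1/2}$.} \tag{3.10}
$$
It implies (3.6) with $\theta=\frac12$. Let $\alpha_i(t)$ be the Lipschitz constant of $g$ on the range of $u_{i-1}(t),u_i(t),u_{i+1}(t)$. With cell $i$ we associate the group consisting of the grids of its two faces, with
$$
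\lambda_\nu=\alpha_i(t_\nu)/\Delta x_i,\qquad a_{ik}=-n_{ik}f'(u_i)/\Delta x_i .
$$

**Theorem 3.7.** *Assume (3.10). If (3.1) holds for the family formed by the groups of any two adjacent cells, then $\mathrm{TV}(u(t))\le\mathrm{TV}(u_0)$ for all $t\ge0$.*

**Proof.** At the right face of cell $i$, the two differences on the right of (3.7) are multiples of $-w_{i-1/2}$ and $w_{i+1/2}$, with factors in $[0,1]$. At the left face they are such multiples of $w_{i+1/2}$ and $-w_{i-1/2}$. So each face separately has Harten's incremental form [6]:
$$
F_{k,i}(v)+n_{ik}f(v_i)/\Delta x_i=C\,w_{i+1/2}-D\,w_{i-1/2},\qquad0\le C,D\le\alpha_i/\Delta x_i .
$$
As in the proof of Theorem 3.2, it follows that $X_i=u_i'$ and $W_{i+1/2}=u_{i+1}-u_i$ satisfy
$$
\begin{aligned}
W_{i+1/2}'&=X_{i+1}-X_i,\\
X_i(t)&=\sum_\nu b_\nu(t)\Big(C_{i\nu}W_{i+1/2}(t_\nu)-D_{i\nu}W_{i-1/2}(t_\nu)-\int_{t_\nu}^ta_{ik}X_i\Big).
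\end{aligned} \tag{3.11}
$$
Freeze the coefficients $C_{i\nu},D_{i\nu},a_{ik}$, and regard (3.11) as a linear system for periodic $(W,X)$. Between consecutive sample times, the second line is a Volterra equation with bounded kernel. There is therefore a unique solution for every $W(0)$, and $\sum_iW_{i+1/2}$ is constant in time.

Suppose $W\ge0$ at all sample times before $T$. Apply Lemma 3.1 to $y=W_{i+1/2}$ with the two functions $X_{i+1}$ and $-X_i$. In the group of cell $i+1$ we have $\phi_\nu\ge-D_{i+1,\nu}\,y(t_\nu)$, and in the group of cell $i$ we have $\phi_\nu\ge-C_{i\nu}\,y(t_\nu)$. Hence $W(T)\ge0$. By induction, (3.11) preserves nonnegativity of $W$.

Let $W^+$ and $W^-$ be the solutions that start from the positive and negative parts of the initial differences. By uniqueness, $u_{i+1}-u_i=W^+_{i+1/2}-W^-_{i+1/2}$. Consequently
$$
\mathrm{TV}(u(t))\le\sum_i(W^++W^-)_{i+1/2}(t)=\mathrm{TV}(u_0).\qquad\square
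$$

### 3.4 Shock speeds

We remain in the setting of Section 3.3. Let $u_0$ consist of the cell averages of a fixed function of bounded variation with values in $[\underline u,\overline u]$, and let $\alpha$ be the Lipschitz constant of $g$ on this interval. Theorems 3.2 and 3.7 apply if
$$
8\alpha\,\Delta t_{i+1/2}\le c_p\min(\Delta x_{i-1},\Delta x_i,\Delta x_{i+1},\Delta x_{i+2}). \tag{3.12}
$$
Let $h=\max_i\Delta x_i$, and put $u_h(x,t)=u_i(t)$ on cell $i$.

**Theorem 3.8.** *Assume (3.10) and (3.12). As $h\to0$, the functions $u_h$ are relatively compact in $L_1$ on $0\le t\le T$, and every limit is a weak solution. With piecewise constant reconstruction, $u_h$ converges to the entropy solution.*

**Proof.** *Compactness.* Let $\bar\tau_\nu=|I_\nu\cap[0,T]|$. By Lemma 2.1(b),
$$
\int_0^T|b_\nu|\le2\bar\tau_\nu,\qquad\int_0^Tb_\nu\ge\tfrac12\bar\tau_\nu. \tag{3.13}
$$
Write $g_k$ for the numerical flux at face $k$ in the positive direction, and set
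$$
V_i=\int_0^T|u_i'|,\qquad R_i=\sum_{k=i\pm1/2}\int_0^T|P_kg_k-f(u_i)|,\qquad E_i=\sum_\nu\bar\tau_\nu\big(|w_{i-1/2}|+|w_{i+1/2}|\big)(t_\nu).
$$
Split $g_k(t_\nu)-f(u_i(t))$ at $f(u_i(t_\nu))$. The first part is bounded by (3.7) and (3.13), and the second by Lemma 2.1(c) and (3.12). This gives
$$
\Delta x_iV_i\le R_i\le2\alpha E_i+\tfrac1{32}\Delta x_iV_i,
$$
so that $R_i\le3\alpha E_i$. Next compare the sums $E_i$ with the corresponding time integrals. By Theorem 3.7 and (3.12),
$$
\alpha\sum_iE_i\le4\alpha T\,\mathrm{TV}(u_0)+\tfrac1{32}\sum_i\Delta x_iV_i .
$$
Hence $\sum E_i$, $\sum R_i$ and $\sum\Delta x_iV_i$ are $\mathcal O(1)$. So $u_h$ is bounded, and has bounded variation in $(x,t)$, uniformly in $h$. Compactness follows.

*Weak solution.* Let $\zeta$ be a smooth periodic test function that vanishes at $t=T$, with cell averages $\zeta_i$. From (2.1),
$$
\sum_i\Delta x_i\Big(u_i(0)\zeta_i(0)+\int_0^Tu_i\zeta_i'\Big)+\sum_i\int_0^T(\zeta_{i+1}-\zeta_i)\,P_{i+1/2}\,g_{i+1/2}=0. \tag{3.14}
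$$
Split $\zeta_{i+1}-\zeta_i$ at $\zeta(x_{i+1/2},t)$, and replace the flux by $f(u_{i+1})$ and $f(u_i)$ in the two parts. This changes the last sum by $\mathcal O(h)\sum R_i=\mathcal O(h)$ and turns it into $\iint f(u_h)\zeta_x$. So every limit is a weak solution.

*Entropy condition.* Let the reconstruction be piecewise constant, and let $c\in[\underline u,\overline u]$. Following [4], put $H_k(v)=F_k(v\vee c)-F_k(v\wedge c)$. This is the flux-based term of a Lipschitz numerical flux $Q_k$ that is consistent with $q(w)=\operatorname{sgn}(w-c)(f(w)-f(c))$. With $\lambda_i=\alpha/\Delta x_i$, define $Y_i$ by
$$
Y_i'=\sum_\nu b_\nu\big(H_{k,i}(u(t_\nu))-\lambda_id_i(t_\nu)\big),\qquad d_i=Y_i-|u_i-c|,\qquad d_i(0)=0. \tag{3.15}
$$
Two applications of (3.8) give
$$
H_{k,i}(u)\pm\big(F_{k,i}(u)-F_{k,i}(c)\big)\ge-\lambda_i\big(|u_i-c|\pm(u_i-c)\big).
$$
Since $\sum_kF_{k,i}(c)=0$, Lemma 3.1 applies to $y=Y_i\pm(u_i-c)$ with $a_k=0$. It shows that $d_i\ge0$.

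Sum (3.15) with weights $\Delta x_i$ and integrate in time. As $Y_i\geq0$, (3.13) gives $\sum_i\sum_\nu\bar\tau_\nu d_i(t_\nu)=\mathcal O(1)$. The bound for $\sum R_i$ holds also with $Q_k,q$ in place of $g_k,f$. It follows that $\sum_i\Delta x_i\int_0^T|d_i'|=\mathcal O(1)$, and therefore $\sum_i\Delta x_i\int_0^Td_i=\mathcal O(h)$.

Now test (3.15) with $\zeta\ge0$. We obtain (3.14) with $Y_i,Q_k$ in place of $u_i,g_k$, and with the right-hand side $\alpha\sum_i\sum_\nu d_i(t_\nu)\int_0^T\zeta_ib_\nu$. The support of $b_\nu$ has diameter $\mathcal O(h)$, so (3.13) gives $\int_0^T\zeta_ib_\nu\ge-\mathcal O(h)\bar\tau_\nu$. Hence
$$
\iint\big(|u_h-c|\,\zeta_t+q(u_h)\,\zeta_x\big)+\int|u_h(x,0)-c|\,\zeta(x,0)\,dx\ge-\mathcal O(h).
$$
For $c$ outside $[\underline u,\overline u]$ this follows from the weak form. Every limit is thus an entropy solution, and this solution is unique [13]. $\square$

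## 4. Local and global discretization errors

In this section the grids are given by (2.2), $\Delta t=\max_k\Delta t_k$, and $\|\cdot\|$ is the maximum norm.

### 4.1 Local errors

Let $\varphi_k(t)=F_k(U(t))$. The solution of (1.1) satisfies
$$
U'=\sum_kP_k[F_k(U)]+\delta,\qquad\delta=\sum_k(\varphi_k-P_k\varphi_k).
$$
Put $\bar\delta=\sup_{t\le T}\|\delta(t)\|$. One may also let $U$ consist of the cell averages of the PDE solution. The spatial truncation error is then added to $\delta$, and Theorems 4.2 and 4.3 are unchanged.

As pointed out in [8], the $\varphi_k$ of a flux-based decomposition are of size $1/\Delta x$. We therefore assume only that
$$
|\varphi_{k,i}^{(j)}(t)|\le M\lambda_{ik}\qquad\text{for }j=1\text{ and }j=p+1. \tag{4.1}
$$
With $\lambda_{ik}$ proportional to $\omega_{ik}$, this says that the numerical fluxes have bounded time derivatives.

**Lemma 4.1.** *Assume (4.1), $\Delta t_k\Lambda_i\le1$ whenever $F_k$ acts on cell $i$, and $\tau_0\max_i\Lambda_i\le\Delta t^p$. Then $\bar\delta\le(7^pp!+1)M\Delta t^p$.*

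**Proof.** In the notation of the proof of Lemma 2.1, the interpolation error on a regular step is at most $M\lambda_{ik}\,s\,\ell_0\,x_1\cdots x_p/(p+1)!$. Since $x_j\le7j^2\Delta t_k$ and $\ell_0\le2$, this is at most $7^pp!\,M\lambda_{ik}\Delta t_k^{p+1}$. On an irregular step the error is at most $M\lambda_{ik}\tau_0$. Now sum over $k$. $\square$

The classical order of the formula is $p+1$. One order is spent on the factor $1/\Delta x$, and no cancellation between faces is needed.

### 4.2 Global errors for monotone discretizations

Let $\mathbf 1=[1,\dots,1]^T$ and $G_k(t,a)=F_k(U(t)+a\mathbf 1)-F_k(U(t))$. Assume that for some $\eta\ge0$,
$$
a\sum_kG_{k,i}(t,a)\le\eta a^2,\qquad|G_{k,i}(t,a)-G_{k,i}(s,\tilde a)|\le\lambda_{ik}\big(|a-\tilde a|+\eta|a|\,|t-s|\big). \tag{4.2}
$$
For first-order upwind advection with a steady divergence-free velocity, this holds with $\eta=0$ on any mesh. For nonlinear first-order schemes in one dimension it holds with $\eta=\mathcal O(1)$, by the mean value theorem, if $g$ has bounded first and second derivatives and $|U_{i\pm1}-U_i|=\mathcal O(\Delta x_i)$.

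**Theorem 4.2.** *Assume (3.8), (3.9) and (4.2). Then $\|U(t)-u(t)\|\le2te^{2\eta t}\,\bar\delta$ for $t\le T$. Under the assumptions of Lemma 4.1 the scheme therefore converges with order $p$ in the maximum norm, uniformly in the mesh and the step-size ratios.*

**Proof.** The function $a(t)=2te^{2\eta t}\bar\delta$ is nondecreasing and convex, and $a'\ge2\bar\delta+2\eta a$. By Lemma 2.1(a), (4.2) and (3.9),
$$
\sum_kP_k[G_{k,i}(\cdot,a(\cdot))]\le\eta a+4(p+1)\sum_k\lambda_{ik}\Delta t_k\,(a'+\eta a)\le\eta a+\tfrac18(a'+\eta a).
$$
So $w=U+a\mathbf 1$ satisfies $w'-\sum_kP_k[F_k(w)]\ge\frac78a'-\frac98\eta a-\bar\delta\ge0$ in each component. Corollary 3.5 gives $u\le U+a\mathbf 1$. In the same way, $u\ge U-a\mathbf 1$. $\square$

### 4.3 Global errors for high-order discretizations

Now let the $F_k$ be smooth but not necessarily monotone. Systems are included, with $i$ numbering the scalar components. As in Strang's theorem [19], we linearize about $U$. Stability is assumed only for the *semi-discrete* problem.

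Let $L_k(t)=F_k'(U(t))$ and $L=\sum_kL_k$. Suppose that the evolution operator of $v'=Lv$ satisfies $\|E(t,s)\|\le K$ for $0\le s\le t\le T$. Define
$$
B_{k,0}=L_k,\qquad B_{k,j+1}=B_{k,j}'+B_{k,j}L,
$$
and write $|B|_i$ for the absolute sum of row $i$ of $B$. Choose $0<\hat\Lambda_i\le\hat\Lambda$ such that
$$
\sum_k|B_{k,j}(t)|_i\le\hat\Lambda_i^{\,j+1}\qquad(0\le j\le p+1).
$$
For smooth fluxes and solutions, with neighbouring cells of comparable size, $\hat\Lambda_i=\mathcal O(1/\Delta x_i)$. Put
$$
S=\sup_{t\le T}\int_0^t\max_i\ \hat\Lambda_i^{-p-1}\sum_k|B_{k,p+1}(t)E(t,s)|_i\,ds\ \le\ KT\hat\Lambda. \tag{4.3}
$$
Finally, let $\varrho>0$ and $\beta\geq\max_i\sum_k\beta_{ik}$ be such that $20\beta\varrho KT\le1$ and
$$
|F_{k,i}(U)-F_{k,i}(U-v)-(L_kv)_i|\le\beta_{ik}\|v\|^2\qquad\text{for }\|v\|\le\varrho. \tag{4.4}
$$

**Theorem 4.3.** *Suppose $(N_p+1)\Delta t_k\hat\Lambda_i\le\vartheta$ whenever $F_k$ acts on component $i$, where*
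$$
\vartheta\le\tfrac1{21},\qquad20\,\vartheta^{p+1}S\le(p+1)!,\qquad5\tau_0\hat\Lambda(1+KT\hat\Lambda)\le1 .
$$
*If $5KT\bar\delta<\varrho$, then $\|U(t)-u(t)\|\le5KT\bar\delta$ for $t\le T$.*

**Proof.** Let $\varepsilon=U-u$ and $R=\varepsilon'-L\varepsilon$. Then
$$
R=\delta+\sum_k(P_k-I)[L_k\varepsilon]+\sum_kP_k\big[F_k(U)-F_k(u)-L_k\varepsilon\big]. \tag{4.5}
$$
Consider an interval $[0,t^*]$ on which $\|\varepsilon\|\le\varrho$, and let $\bar R$ be the supremum of $\|R\|$ there. From $\varepsilon(t)=\int_0^tE(t,s)R(s)ds$ we get
$$
\|\varepsilon\|\le KT\bar R,\qquad\sum_k|(B_{k,p+1}\varepsilon)_i|\le\hat\Lambda_i^{\,p+1}S\bar R .
$$
By Lemma 2.1(a) and (4.4), the last sum in (4.5) is at most $4\beta\varrho KT\bar R\le\bar R/5$ in norm.

For the first sum we use $(B_{k,j}\varepsilon)'=B_{k,j+1}\varepsilon+B_{k,j}R$. The case $j=0$ shows that the terms whose current step is irregular contribute at most $\tau_0(\hat\Lambda^2KT+\hat\Lambda)\bar R\le\bar R/5$. For the other terms, repeated integration by parts gives
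$$
(L_k\varepsilon)(s)=\sum_{j=0}^p\frac{(s-t)^j}{j!}(B_{k,j}\varepsilon)(t)+\int_t^s\Big(\frac{(s-x)^p}{p!}(B_{k,p+1}\varepsilon)(x)+\sum_{j=0}^p\frac{(s-x)^j}{j!}(B_{k,j}R)(x)\Big)dx .
$$
On a regular step, $P_k$ reproduces the polynomial part, and the integral vanishes at $s=t$. The samples used for component $i$ lie in $[t-\vartheta/\hat\Lambda_i,\,t]$. By Lemma 2.1(a), these terms together contribute at most
$$
4\Big(\frac{\vartheta^{p+1}S}{(p+1)!}+e^\vartheta-1\Big)\bar R\le\tfrac25\bar R .
$$
Thus $\bar R\le\bar\delta+\frac45\bar R$, which gives $\|\varepsilon\|\le5KT\bar\delta<\varrho$ on $[0,t^*]$. By continuity we may take $t^*=T$. $\square$

By (4.3), a local Courant number proportional to $(KT\hat\Lambda)^{-1/(p+1)}$ always meets the condition on $S$. This factor is not needed in the following example, which includes the linear scheme underlying the WENO5 tests in [8].

**Example 4.4.** Consider $u_t+u_x=0$ on a uniform periodic mesh, with the upwind-biased flux of order $2q-1$ and $p\ge2q$. The symbol of $\Delta x\,L$ satisfies $a(\xi)=-\mathrm i\xi+\mathcal O(\xi^{2q})$ and $\operatorname{Re}a(\xi)=-c\,(1-\cos\xi)^q$ with $c>0$; see [11, Ch. I].

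For $s=t/\Delta x$, put $\Phi(\xi)=a(\xi)^je^{sa(\xi)+\mathrm i\lfloor s\rfloor\xi}$. These properties of $a$ give, in $L_2(-\pi,\pi)$,
$$
\|\Phi\|_2\le C(1+s)^{-(j+1/2)/(2q)},\qquad\|\Phi'\|_2\le C(1+s)^{-(j-1/2)/(2q)} .
$$
By the Carlson-Beurling inequality [2], the absolute sum of the Fourier coefficients of $\Phi$ is at most $C\big(\|\Phi\|_2+\|\Phi\|_2^{1/2}\|\Phi'\|_2^{1/2}\big)$. Therefore
$$
\|L^je^{tL}\|\le C\,\Delta x^{-j}(1+t/\Delta x)^{-j/(2q)} .
$$
The case $j=0$ gives $K=\mathcal O(1)$, and $j=p+1>2q$ gives $S=\mathcal O(1)$. Also $\beta=0$. So Theorem 4.3 applies with a Courant number independent of $\Delta x$. The total error for a smooth solution is $\mathcal O(\Delta x^{2q-1})$ in the maximum norm, for any number of interfaces and any step-size ratios.

Now limit the reconstruction by $|v^-_{ik}-v_i|\le\min(v_i-\underline u,\ \overline u-v_i)$, which gives (3.6) with $\theta=\frac12$. For a small fixed Courant number, the resulting scheme is conservative and preserves $[\underline u,\overline u]$ for all data. If a smooth solution stays strictly inside this interval, the error bound shows that the limiter never acts on fine meshes. The same scheme then converges with order $2q-1$. $\Diamond$

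## 5. Conclusions

Conservation, monotonicity and high order at the interfaces are compatible for explicit multirate schemes. One flux-based construction gives all three for every order, without buffer regions, nested time grids or limiting in time. Although a single flux term is not monotone under a forward Euler step, the terms acting on one cell can be treated together, even when they are evaluated at unrelated times.

The results have some limitations. The scheme stores $4p^2+1$ flux values per face. As in [10], the monotonicity bounds refer to the initial value and not to the preceding step. The constant $c_p$ has the right dependence on $p$, but it is small and has not been optimized, and practical efficiency has not been tested. For high-order discretizations on general meshes, Theorem 4.3 guarantees convergence with a Courant number that decreases slowly under refinement, and we have not shown that a fixed one suffices. For high-order discretizations with active limiters, the monotonicity results apply but no convergence rate is claimed.
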